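# Metastability of hard-core dynamics on sparse random graphs: the full low-lying spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-core dynamics on the random graph $G(n,d/n)$, with birth rate $\lambda\ge 1$ and death rate $1$. For large $d$ we determine every exponentially small eigenvalue of the generator, to leading order in the exponent and uniformly in $\lambda$. Put $m=(n\log d)/d$. The $j$-th eigenvalue is approximately $e^{-\Gamma_\lambda(a)m}$, where $\Gamma_\lambda$ is explicit and $a$ is chosen so that the graph has about $j$ independent sets of size $am$. In particular, for $\lambda>1$ the mixing time is $[(1+\lambda)^2/4\lambda]^{(1+o(1))m}$. We also identify metastable states that account for these eigenvalues, compute their lifetimes, and show that the lifetimes are exponentially distributed. The proofs combine an entropy inequality, graph containers and path arguments.

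*Keywords:* hard-core model, random graphs, metastability, small eigenvalues, mixing time.

*MSC2020:* 60K35; 60J27; 05C80; 82C44.

## 1 Introduction and main results

### 1.1 Background

A reversible Markov chain with a few well-separated metastable states has one small eigenvalue for each of them, roughly equal to its inverse lifetime [5, 7]. Den Hollander, Nardi and Taati [15] analysed a situation of this kind for hard-core dynamics. Their graph is fixed and bipartite, the activities tend to infinity, and isoperimetric hypotheses leave one metastable state and exclude all traps. They name random graphs as an especially difficult setting. For the low-temperature Ising model on random graphs, see [10, 11].

A sparse random graph with no bipartite structure lies at the opposite extreme, because it has exponentially many traps. In physics, Gaveau and Schulman [14] and Biroli and Kurchan [4] proposed that the metastable states of such a glassy system can be counted, lifetime by lifetime, from the spectrum of the dynamics. Rigorous spectral results of this type concern simpler landscapes, such as the gap of the random energy model [12] and the spectrum of a trap model [6].

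For hard-core dynamics on graphs of large average degree $d$, the closest earlier results are the following.

1. *Slow mixing.* Extending work of Jerrum [17], Coja-Oghlan and Efthymiou [9] proved that the independent sets of size above $(1+\varepsilon)m$ shatter into many clusters, while smaller ones are connected by local moves. They obtained an $e^{\Omega(n)}$ lower bound on the mixing time when the equilibrium size is in the shattered range. This requires $\lambda$ to grow with $d$.
2. *Fast mixing.* The dynamics mixes rapidly for $\lambda=O(d^{-1/2})$, on random regular graphs [8, 16] and on $G(n,d/n)$ [21]. Other sampling algorithms work on random regular graphs throughout the non-reconstruction regime [22].

To our knowledge, no matching bounds on the exponential rate have been published, and the number of slow modes has not been determined. We do both for all $\lambda\ge1$. The result confirms the picture of [4, 14] for this model at exponential precision. The main task is to show that large independent sets are the *only* source of slow relaxation, including among atypical configurations.

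Section 1.2 defines the model and Section 1.3 states three theorems. Section 2 collects facts about reversible chains, and Section 3 the properties of the random graph. Section 4 treats mixing among configurations of size just below $m$, and Section 5 the wells above that size. The theorems are proved in Section 6. Appendix A contains the proofs of all lemmas and propositions.

### 1.2 Model

Let $G=G(n,d/n)$ have vertex set $V$. Write $\mathcal X$ for the set of independent sets of $G$, and $\mathcal X_j$ for those of size $j$. For $x\subseteq V$, let $F(x)$ be the set of *free* sites, those outside $x$ with no neighbour in $x$.

In configuration $x\in\mathcal X$, each site of $F(x)$ becomes occupied at rate $\lambda$, and each site of $x$ is vacated at rate $1$. The reversible distribution is $\pi(x)\propto\lambda^{|x|}$. Let
$$0=\gamma_0<\gamma_1\le\gamma_2\le\cdots$$
be the eigenvalues of minus the generator. Let $t_{\rm rel}=1/\gamma_1$, and let $t_{\rm mix}$ be the total variation mixing time from the worst initial state.

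We use the notation
$$L=\log d,\qquad u=n/d,\qquad m=uL,\qquad \ell=1+\log\lambda .$$
The abbreviation *whp* refers to $n\to\infty$ with $d$ fixed. A term $o(1)$ tends to zero as first $n\to\infty$ and then $d\to\infty$, uniformly in $\lambda\ge1$.

### 1.3 Three metastability theorems

For $a\ge1$ define the *complexity* $\Sigma(a)=a-a^2/2$ and the *barrier*
$$
\Gamma_\lambda(a)=
\begin{cases}
a\log(1+\lambda)-\log\lambda-a\log a+(a-1)\log(a-1), & a\ge 1+1/\lambda,\\
0,& a\le 1+1/\lambda .
\end{cases}
$$
For $1<a<2$, the graph has $e^{(\Sigma(a)+o(1))mL}$ independent sets of size $\lceil am\rceil$.

The barrier has a simple origin. Near a typical such set $I$, the sites of $I$ are occupied almost independently, each with probability $\lambda/(1+\lambda)$. Few sites outside $I$ are free until the number of occupied sites of $I$ falls to $m$. This large deviation has probability about $e^{-\Gamma_\lambda(a)m}$.

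For $j\ge1$ put
$$a_j=1+\sqrt{\max\{0,\;1-2(\log j)/(mL)\}}\,.$$
Thus $e^{\Sigma(a_j)mL}=j$ whenever $j\le e^{mL/2}$.

**Theorem 1.1 (Low-lying spectrum).** *For every $\varepsilon>0$ there is a $d_0$ such that, for $d\ge d_0$, whp*
$$\big|\log(1/\gamma_j)-\Gamma_\lambda(a_j)\,m\big|\le\varepsilon\ell m\qquad\text{for all }\lambda\ge1\text{ and all }1\le j<|\mathcal X| .$$

The function $\Gamma_\lambda$ is strictly increasing beyond $1+1/\lambda$. Hence, for fixed $\lambda>1$ and $1+1/\lambda<a<2$, the number of eigenvalues below $e^{-\Gamma_\lambda(a)m}$ is $e^{(\Sigma(a)+o(1))mL}$.

**Theorem 1.2 (Relaxation and mixing time).** *For every $\varepsilon>0$ there is a $d_0$ such that, for $d\ge d_0$, whp both $t=t_{\rm rel}$ and $t=t_{\rm mix}$ satisfy*
$$\Big|\log t-m\log\frac{(1+\lambda)^2}{4\lambda}\Big|\le\varepsilon\ell m\qquad\text{for all }\lambda\ge1 .$$

The third theorem describes the metastable states. For $\eta>0$, the *well* of an independent set $I$ is
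$$W(I)=\{x\in\mathcal X:\ |x\cap I|\ge(1+\eta)m\}.$$
Let $T_I$ be the exit time from $W(I)$ when the process starts from $\pi(\,\cdot\mid W(I))$.

**Theorem 1.3 (Lifetimes and exponential law).** *Let $1<a<2$ and $\varepsilon>0$. For every sufficiently small $\eta>0$ there is a $d_0$ such that, for $d\ge d_0$, whp the following hold.*

*(i) All but a fraction $e^{-\eta^2mL/4}$ of the independent sets $I$ of size $\lceil am\rceil$ satisfy, for every $\lambda\ge1$,*
$$\big|\log\mathbb E[T_I]-\Gamma_\lambda(a)m\big|\le\varepsilon\ell m,$$
$$\sup_{t\ge0}\big|\mathbb P(T_I>t\,\mathbb E[T_I])-e^{-t}\big|\le e^{-(\Gamma_\lambda(a)-\varepsilon\ell)m}.$$

*(ii) Among these sets there are at least $e^{(\Sigma(a)-\varepsilon)mL}$ whose wells are pairwise disjoint.*

Since the estimates are uniform in $\lambda$, they include the regime of [15], where $\lambda\to\infty$ on a fixed graph. In that regime $\gamma_j=\lambda^{-(a_j-1+o(1))m}$.

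The results have three limitations. They identify exponents and not prefactors. They need $d$ to be large, and we make no attempt to optimise $d_0$. At $\lambda=1$ they give only $t_{\rm mix}\le e^{\varepsilon m}$, and not a polynomial bound.

## 2 Reversible Markov chains

For $f:\mathcal X\to\mathbb R$ put
$$\|f\|^2=\sum_x\lambda^{|x|}f(x)^2,\qquad \mathcal E(f)=\sum_x\sum_{v\in x}\lambda^{|x|}\big(f(x)-f(x\setminus v)\big)^2 .$$
The $\gamma_j$ are the min-max values of $\mathcal E(f)/\|f\|^2$. The first two lemmas are standard (see [19]). Proofs for this section are in Appendix A.1.

**Lemma 2.1 (Locating eigenvalues).**

*(i) If $\|f\|^2\le K\mathcal E(f)$ on a subspace of codimension at most $j$, then $\gamma_j\ge1/K$.*

*(ii) If $W_0,\dots,W_j$ are disjoint non-empty sets with $\mathcal E(1_{W_i})\le\kappa\|1_{W_i}\|^2$, then $\gamma_j\le2\kappa$.*

Suppose that each $x$ in a set $\mathcal Y\subseteq\mathcal X$ is given a random path from $x$ to an endpoint $x^*$, consisting only of deletions or only of additions. The *load* of a configuration $y$ is
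$$\sum_{x\in\mathcal Y}\lambda^{|x|}\,\mathbb P(\text{the path from $x$ visits }y).$$

**Lemma 2.2 (Paths).** *Suppose that every $y$ that is the larger end of a possible step has load at most $K\lambda^{|y|}$. Then*
$$\sum_{x\in\mathcal Y}\lambda^{|x|}\,\mathbb E\big[(f(x)-f(x^*))^2\big]\le nK\,\mathcal E(f).$$

For integers $1\le s\le A$ define
$$\Lambda(A,s)=\sum_{t\ge0}\lambda^t\frac{\binom{A-s}{t}}{\binom{s+t}{s}}=\sum_{i\ge s}\lambda^{i-s}\frac{\binom Ai}{\binom As}. \tag{2.1}$$

**Lemma 2.3 (Barrier of a cube).** *$\Lambda(A,s)$ is non-increasing in $s$. For every $\varepsilon>0$ there is a $\rho>0$, independent of $\lambda\ge1$, such that for $a,a'\in[1,5/2]$ and large $m$:*

*(i) if $|A-am|+|s-m|\le\rho m$, then $|\log\Lambda(A,s)-\Gamma_\lambda(a)m|\le\varepsilon\ell m$;*

*(ii) if $|a-a'|\le\rho$, then $|\Gamma_\lambda(a)-\Gamma_\lambda(a')|\le\varepsilon\ell$.*

## 3 Properties of the random graph

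Fix the parameters
$$\delta=L^{-50},\qquad k=\lfloor u(L-200\log L)\rfloor,\qquad w=\lceil uL^{120}\rceil,$$
$$R=\lceil2uL^{200}\rceil,\qquad r_j=ne^{-j/u}.$$
Then $k=(1-o(1))m$ and $uL^{200}\le r_k\le e^{1/u}uL^{200}$.

Let $e(X,Y)$ be the number of adjacent ordered pairs in $X\times Y$. Call a vertex set *sparse* if it spans at most $m\sqrt L$ edges. Proofs for this section are in Appendix A.2.

**Proposition 3.1 (Pseudo-randomness).** *For large $d$, whp:*

- **(H1)** *every $S\subseteq V$ with $|S|=j\le k$ satisfies $e^{-\delta}r_j\le|F(S)|\le e^{\delta}r_j$;*
- **(H2)** *all $X,Y\subseteq V$ with $|X|=|Y|=w$ satisfy $e(X,Y)\ge(1-\delta)w^2/u$;*
- **(H3)** *for each fixed $a\in(1,3]$, there are at most $e^{(\Sigma(a)+o(1))mL}$ sparse sets of size $\lceil am\rceil$.*

From now on we assume these properties. Since $\Sigma(3)<0$, every independent set has size at most $3m$. By (H1), each $S\in\mathcal X_k$ has $|F(S)|\le R$. Therefore
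$$\#\{x\in\mathcal X:\ x\supseteq S\}\le(eR/3m)^{3m}\le L^{600m}=e^{o(mL)} . \tag{3.1}$$

Let $1<a<2$ and $0<\eta<a-1$, and put $A=\lceil am\rceil$ and $q=\lceil(1+\eta)m\rceil$. Call $I\in\mathcal X_A$ *isolated* if
$$|F(y)\setminus I|\le\eta m\quad\text{for all }y\subseteq I\text{ with }|y|\ge q .$$
The next proposition is a variant of the non-expandability results in [9].

**Proposition 3.2 (Isolated sets).** *For large $d$, whp, all but a fraction $e^{-\eta^2mL/4}$ of the sets in $\mathcal X_A$ are isolated. Moreover, there are at least $e^{(\Sigma(a)-o(1))mL}$ isolated sets with pairwise disjoint wells.*

## 4 Mixing just below the threshold size

We first show that there are no significant bottlenecks within $\mathcal X_k$. For $\mathcal A\subseteq\mathcal X_k$ and $y\in\mathcal X_j$, let $N_{\mathcal A}(y)$ be the number of members of $\mathcal A$ containing $y$. Define the *deficiency*
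$$D_{\mathcal A}(y)=\sum_{i=j}^{k-1}\log r_i-\log\big((k-j)!\,N_{\mathcal A}(y)\big).$$
By (H1), this measures how few of the completions of $y$ belong to $\mathcal A$.

When $j<k$ and $N_{\mathcal A}(y)\ge1$, let
$$p^y_{\mathcal A}(v)=\frac{N_{\mathcal A}(y\cup v)}{(k-j)N_{\mathcal A}(y)},\qquad v\in F(y).$$
Let $\kappa_{\mathcal A}(y)$ be the relative entropy of $p^y_{\mathcal A}$ with respect to the uniform distribution on $F(y)$.

The following lemma says that the deficiency is spread over the particles. Part (i) is a form of entropic independence [2], with a small additive error.

**Lemma 4.1 (Spreading of entropy).** *Let $\mathcal A\subseteq\mathcal X_k$ be non-empty.*

*(i) If $y\in\mathcal X_j$, $j<k$ and $N_{\mathcal A}(y)\ge1$, then*
$$\kappa_{\mathcal A}(y)\le \frac{8D_{\mathcal A}(y)}{k-j}+5\delta L .$$

*(ii) If $Y$ is obtained by deleting a uniform site from a uniform member of $\mathcal A$, then*
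$$\mathbb E[\kappa_{\mathcal A}(Y)]\ge \frac{D_{\mathcal A}(\varnothing)}{kL^2}-2\delta L .$$

Part (ii) shows that small families expand. Part (i) shows that two large families share many large subsets. Together they give the following estimate.

**Proposition 4.2 (Poincaré inequality at size $k$).** *If $f:\mathcal X\to\mathbb R$ satisfies $\sum_{S\in\mathcal X_k}f(S)=0$, then*
$$\lambda^k\sum_{S\in\mathcal X_k}f(S)^2\le(\lambda L^{201})^u\,\mathcal E(f)=e^{o(1)\ell m}\,\mathcal E(f).$$

See Appendices A.3 and A.4 for the proofs.

## 5 Wells above the threshold size

### 5.1 Absence of other traps

Fix $a\in(1,5/2]$. Call $x\in\mathcal X$ *$a$-deep* if some $k$-element subset of $x$ is contained in a sparse set of size $\lceil am\rceil$. We control the remaining configurations with the container lemma of Kleitman and Winston [18] (see also [20]).

**Lemma 5.1 (Containers).** *Let $H$ be a graph with at most $R$ vertices, and let $b\ge2$ and $0<\beta\le1$. Suppose that every $b$ vertices of $H$ span at least $\beta\binom b2$ edges. Let $t$ be an integer with $1\le t\le R$ and $t\ge\beta^{-1}\log(R/b)$. Then there are at most $(eR/t)^t$ vertex sets, each of size at most $b+t$, such that every independent set of $H$ lies in one of them.*

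**Proposition 5.2 (Relaxation outside the deep configurations).** *There are at most $e^{(\Sigma(a)+o(1))mL}$ configurations that are $a$-deep. If $f$ vanishes on all of them and $\sum_{S\in\mathcal X_k}f(S)=0$, then*
$$\|f\|^2\le e^{(\Gamma_\lambda(a)+o(1)\ell)m}\,\mathcal E(f).$$

### 5.2 The spectrum of one well

Let $I$ be isolated, with $A$ and $q$ as in Section 3. Put $W=W(I)$ and $B=(1+\lambda)^{\eta m}\le e^{\eta\ell m}$. Let $\theta_1\le\theta_2\le\cdots$ be the eigenvalues of minus the generator of the process killed on leaving $W$.

**Proposition 5.3 (One well).** *With $\Lambda=\Lambda(A,q)$,*
$$\kappa_W:=\frac{\mathcal E(1_W)}{\|1_W\|^2}\le\frac{nB}{\Lambda},\qquad\theta_1\ge\frac1{4nB\Lambda},\qquad\theta_2\ge\frac1{4nB}.$$

The results of this section are proved in Appendices A.5 and A.6.

## 6 Proof of the three metastability theorems

### 6.1 Low-lying spectrum

*Proof of Theorem 1.1.* By Lemma 2.3(ii), choose $\rho=1/N\le1/4$, with $N$ an integer, such that $\Gamma_\lambda$ varies by at most $\varepsilon\ell/2$ over intervals of length $2\rho$ in $[1,5/2]$.

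Consider the finite grid $\{1+i\rho:1\le i\le N+2\}$. We apply Proposition 5.2 at every grid point, and Propositions 3.2 and 5.3 at those below $2$. Take $\eta$ small and $d$ large, so that the errors added to $\Sigma$ are at most $\rho^2/4$ and those added to $\Gamma_\lambda$ are at most $\varepsilon\ell/2$. Note that $\Sigma(a)=\frac12-\frac12(a-1)^2$.

*Lower bound on $\gamma_j$.* Choose a grid point $a^+\in[a_j+\rho,a_j+2\rho]$. Then $\Sigma(a^+)\le\Sigma(a_j)-\rho^2/2$, and $e^{\Sigma(a_j)mL}\le j$. Hence fewer than $j$ configurations are $a^+$-deep, and the subspace in Proposition 5.2 has codimension at most $j$. Lemma 2.1(i) gives
$$\log(1/\gamma_j)\le(\Gamma_\lambda(a^+)+\varepsilon\ell/2)m\le(\Gamma_\lambda(a_j)+\varepsilon\ell)m .$$

*Upper bound on $\gamma_j$.* If $a_j\le1+2\rho$, then $\Gamma_\lambda(a_j)\le\varepsilon\ell/2$, and the bound follows from $\gamma_j\le2n\lambda$.

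Otherwise choose a grid point $a^-\in[a_j-2\rho,a_j-\rho]$. Then $1<a^-<2$ and $\Sigma(a^-)\ge\Sigma(a_j)+\rho^2/2$. Proposition 3.2 supplies at least $je^{\rho^2mL/4}\ge j+1$ disjoint wells. By Lemma 2.1(ii), Proposition 5.3 and Lemma 2.3(i),
$$\log(1/\gamma_j)\ge\log\frac{\Lambda}{2nB}\ge(\Gamma_\lambda(a^-)-\varepsilon\ell/2)m\ge(\Gamma_\lambda(a_j)-\varepsilon\ell)m .\qquad\square$$

### 6.2 Relaxation and mixing time

*Proof of Theorem 1.2.* We have $a_1=2$ and $\Gamma_\lambda(2)=\log[(1+\lambda)^2/4\lambda]$. So the statement for $t_{\rm rel}$ is the case $j=1$ of Theorem 1.1.

For the mixing time, use the standard bounds [19]
$$t_{\rm rel}\log2\le t_{\rm mix}\le t_{\rm rel}\log(4/\pi_{\min}),$$
together with $\pi_{\min}\ge(1+\lambda)^{-n}$. $\square$

### 6.3 Lifetimes and exponential law

*Proof of Theorem 1.3.* By Proposition 3.2, it suffices to prove the two estimates in (i) for an isolated set $I$. We follow the spectral argument of Aldous and Brown [1].

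Expanding $1_W$ in eigenfunctions of the killed process gives
$$\mathbb P(T_I>t)=\sum_ic_ie^{-\theta_it},\qquad c_i\ge0,\quad\sum_ic_i=1,\quad\sum_ic_i\theta_i=\kappa_W .$$
By Jensen's inequality and Proposition 5.3,
$$\frac{\Lambda}{nB}\le\frac1{\kappa_W}\le\mathbb E[T_I]\le\frac1{\theta_1}\le4nB\Lambda .$$
For small $\eta$, Lemma 2.3(i) now gives the estimate of the mean.

Next, $1-c_1\le\zeta$, where $\zeta=\kappa_W/\theta_2\le4n^2B^2/\Lambda$. Hence
$$|\mathbb P(T_I>t)-e^{-\theta_1t}|\le\zeta,\qquad 1-\zeta\le\theta_1\mathbb E[T_I]\le1 .$$
If $\zeta\le1/2$, then $|e^{-\sigma t}-e^{-t}|\le\zeta$ for all $\sigma\in[1-\zeta,1]$ and $t\ge0$. So the supremum in the theorem is at most $2\zeta$, a bound that is trivial when $\zeta>1/2$. For small $\eta$, Lemma 2.3(i) gives $2\zeta\le e^{-(\Gamma_\lambda(a)-\varepsilon\ell)m}$. $\square$

## A Proofs

Throughout, $d$ is large and $n$ is large given $d$.

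### A.1 Reversible chains

*Proof of Lemma 2.1.* Part (i) is the min-max principle.

For (ii), let $f=\sum_ic_i1_{W_i}$. A transition joins at most two of the sets, and $(c-c')^2\le2c^2+2c'^2$. Hence $\mathcal E(f)\le2\sum_ic_i^2\mathcal E(1_{W_i})\le2\kappa\|f\|^2$ on a space of dimension $j+1$. $\square$

*Proof of Lemma 2.2.* Each path has at most $n$ steps and uses each transition at most once. Apply the Cauchy–Schwarz inequality along the path. The transition between $y$ and $y\setminus v$ then receives total weight at most $n$ times the load of $y$, while its weight in $\mathcal E$ is $\lambda^{|y|}$. $\square$

*Proof of Lemma 2.3.* The $t$-th term in (2.1) equals $\lambda^t\prod_{i<t}\frac{A-s-i}{s+1+i}$ for $t\le A-s$, and is zero afterwards. This proves monotonicity.

Put $\phi(\alpha,t)=\alpha\log\alpha-t\log t-(\alpha-t)\log(\alpha-t)$ and
$$g(\alpha,\sigma)=\max_{0\le\theta\le1}\big[\theta(\alpha-\sigma)\log\lambda+\phi(\alpha,\sigma+\theta(\alpha-\sigma))-\phi(\alpha,\sigma)\big].$$
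Stirling's formula gives $\log\Lambda(A,s)=m\,g(A/m,s/m)+O(\ell\log m)$. Since $\phi$ is uniformly continuous on $\{1/2\le t\le\alpha\le3\}$, the function $g/\ell$ has a modulus of continuity independent of $\lambda$.

Finally, $t\mapsto t\log\lambda+\phi(a,t)$ is concave, with maximum $a\log(1+\lambda)$ at $t=a\lambda/(1+\lambda)$. Therefore $g(a,1)=\Gamma_\lambda(a)$. $\square$

### A.2 The random graph

We repeatedly use $\sum_{i\le t}\binom ni\le(en/t)^t\le e^{tL}$, valid for $eu\le t\le n$.

*Proof of Proposition 3.1.*

(H1) The variable $|F(S)|$ is binomial, with mean $(n-j)(1-1/u)^j=r_j(1+O(L/d))$. By Chernoff's bound, it violates (H1) with probability at most $2e^{-c\delta^2r_k}\le2e^{-cuL^{100}}$, for an absolute constant $c>0$. There are at most $e^{uL^2}$ sets $S$.

(H2) The variable $e(X,Y)$ is a sum of independent variables with values in $[0,2]$, and its mean is at least $(w^2-w)/u$. It violates (H2) with probability at most $e^{-c\delta^2w^2/u}\le e^{-cwL^{20}}$. There are at most $e^{2wL}$ pairs $(X,Y)$.

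(H3) The number of edges spanned by a set of size $\lceil am\rceil$ is binomial, with mean $\mu=(a^2/2+o(1))mL$. It is at most $z=m\sqrt L$ with probability at most $e^{-\mu}(e\mu/z)^z=e^{-\mu+o(mL)}$. There are at most $e^{\lceil am\rceil L}$ such sets. Apply Markov's inequality. $\square$

*Proof of Proposition 3.2.* We first count independent sets. Frieze's theorem [13] states that the independence number of $G(N,c/N)$ is whp $(2+o(1))N(\log c)/c$, where $c=o(N)$ and the error tends to zero as $c\to\infty$.

Fix $0<\rho<1-a/2$, and let $U$ be a uniform vertex set of size $N=\lceil nd^{a/2-1+\rho}\rceil$. Whp the graph induced on $U$ has independence number $(a+2\rho+o(1))m\ge A$. So, for whp every $G$, the set $U$ contains a member of $\mathcal X_A$ with probability at least $1/2$. A union bound gives $|\mathcal X_A|(N/n)^A\ge1/2$. Since $\rho$ is arbitrary,
$$|\mathcal X_A|\ge e^{(\Sigma(a)-o(1))mL}. \tag{A.1}$$

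If $I$ is not isolated, then some $q$ sites of $I$ have no edges to some $t=\lfloor\eta m\rfloor+1$ sites outside $I$. The expected number of non-isolated members of $\mathcal X_A$ is therefore at most
$$\binom nA(1-1/u)^{\binom A2}\cdot2^A\binom nt(1-1/u)^{qt}\le e^{(\Sigma(a)-\eta^2+o(1))mL}.$$
Markov's inequality and (A.1) give the first claim.

Let $I$ be isolated. Then $|W(I)|\le2^{A+\eta m}$. If $x\in W(I)\cap W(J)$, then $J$ contains one of the at most $2^{3m}$ subsets of $x$ of size $k$. By (3.1), the well $W(I)$ meets only $e^{o(mL)}$ wells $W(J)$. A greedy selection among the isolated sets gives the second claim. $\square$

### A.3 Spreading of entropy

*Proof of Lemma 4.1.* Choose a uniform member of $\mathcal A$ containing $y$, and list its sites outside $y$ in uniformly random order as $X_{j+1},\dots,X_k$. Put $Y_i=y\cup\{X_{j+1},\dots,X_i\}$. Given the past, $X_{i+1}$ has law $p^{Y_i}_{\mathcal A}$.

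For $j\le i<k$, let $H_i$ be the conditional entropy of $X_{i+1}$ given $X_{j+1},\dots,X_i$, and set
$$e_i=\log r_i-H_i+2\delta .$$
The chain rule and (H1) give
$$\sum_{i=j}^{k-1}e_i=D_{\mathcal A}(y)+2\delta(k-j),\qquad \delta\le e_i-\mathbb E[\kappa_{\mathcal A}(Y_i)]\le3\delta . \tag{A.2}$$
In particular, $e_i\ge0$. We show that $e_i$ can only decrease slowly with $i$.

Fix $i\le k-2$, condition on the past up to $X_i$, and write $p=p^{Y_i}_{\mathcal A}$. Both $X_{i+1}$ and $X_{i+2}$ have law $p$, and they are never adjacent. Their mutual information is therefore at least $-\log(1-Q(p))\ge Q(p)$, where $Q(p)$ is the probability that two independent samples from $p$ are adjacent. Hence
$$H_i-H_{i+1}\ge\mathbb E[Q(p)].$$

Call $v$ *heavy* if $p(v)>1/(2w)$, and let $\alpha$ be the total mass of the heavy sites. Suppose that $\alpha\le1/2$. The restriction of $p$ to the other sites, once normalised, has entries at most $1/w$. It is thus a convex combination of uniform distributions on $w$-element sets. By (H2),
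$$Q(p)\ge(1-\alpha)^2(1-\delta)/u\ge(1-\delta-2\alpha)/u .$$
The resulting bound on $Q(p)$ is trivial if $\alpha>1/2$.

There are fewer than $2w$ heavy sites, so they form a fraction at most $4w/r_i$ of $F(Y_i)$. Put $\tau_i=\log(\delta r_i/4w)$, and note that $1\le\tau_k\le\tau_0\le L$. Apply the variational formula for relative entropy to $\tau_i$ times the indicator of the heavy sites. This gives
$$\kappa_{\mathcal A}(Y_i)\ge\tau_i\alpha-\log(1+4we^{\tau_i}/r_i)\ge\tau_i\alpha-\delta .$$
By (A.2), it follows that $\mathbb E[\alpha]\le e_i/\tau_i$.

Set $z_i=u\tau_i=z_k+k-i$. Since $\log r_{i+1}-\log r_i=-1/u$, the preceding estimates combine to give
$$e_{i+1}\ge(1-2/z_i)\,e_i-\delta/u .$$
The product of the factors telescopes, and $k/u\le L$. Hence
$$e_{i'}\ge\frac{z_{i'}(z_{i'}-1)}{z_i(z_i-1)}\,e_i-\delta L,\qquad j\le i\le i'<k. \tag{A.3}$$

For (i), take $i=j$. If $i'-j\le(k-j)/2$, then $z_{i'}-1\ge z_j/2$, so the ratio in (A.3) is at least $1/4$. There are at least $(k-j)/2$ such indices $i'$. By (A.2),
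$$D_{\mathcal A}(y)+2\delta(k-j)\ge\tfrac12(k-j)(e_j/4-\delta L).$$
Since $\kappa_{\mathcal A}(y)\le e_j$, this proves (i).

For (ii), take $y=\varnothing$ and $i'=k-1$. The ratio in (A.3) is at least $(z_k/z_0)^2\ge L^{-2}$. Averaging over $i$ gives $e_{k-1}\ge D_{\mathcal A}(\varnothing)/(kL^2)-\delta L$. Now use (A.2) once more. $\square$

### A.4 Mixing at size $k$

*Proof of Proposition 4.2.* Let $\mu$ be the uniform distribution on $\mathcal X_k$. Take $S\sim\mu$, list it in uniformly random order as $X_1,\dots,X_k$, and put $Y_j=\{X_1,\dots,X_j\}$. The quantity
$$\mathcal D_j(f)=\mathbb E\big[\operatorname{Var}(f(S)\mid X_1,\dots,X_j)\big]$$
is non-increasing in $j$.

Let $k'=k-\lfloor k/L\rfloor$. Then $\mathcal D_{k'}$ is the Dirichlet form of the reversible chain on $\mathcal X_k$ that keeps $k'$ random sites and completes them uniformly. We claim that
$$\mathcal D_{k'}(1_{\mathcal A})\ge\tfrac12e^{-2u}\mu(\mathcal A)\qquad\text{whenever }0<\mu(\mathcal A)\le\tfrac12 . \tag{A.4}$$
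Put $\Delta=\delta L^4k$, and distinguish two cases.

*Case 1: $D_{\mathcal A}(\varnothing)\ge\Delta$.* Let $Y$ be as in Lemma 4.1(ii), and put $\sigma=N_{\mathcal A}(Y)/|F(Y)|$. Then $\sigma\ge1/n$ and
$$\kappa_{\mathcal A}(Y)=\log(1/\sigma)\le n(1-\sigma).$$
The lemma gives $\mathbb E[\kappa_{\mathcal A}(Y)]\ge\delta$. Consequently
$$\mathcal D_{k'}(1_{\mathcal A})\ge\mathcal D_{k-1}(1_{\mathcal A})=\mu(\mathcal A)\,\mathbb E[1-\sigma]\ge\mu(\mathcal A)\,\delta/n,$$
which implies (A.4).

*Case 2: $D_{\mathcal A}(\varnothing)<\Delta$.* The complement $\mathcal B=\mathcal X_k\setminus\mathcal A$ is at least as large as $\mathcal A$, so $D_{\mathcal B}(\varnothing)<\Delta$ as well.

Let $P_{\mathcal A}$ and $P_{\mathcal B}$ be the laws of $(X_1,\dots,X_j)$ given $S\in\mathcal A$ and $S\in\mathcal B$, respectively. Define
$$M_j=\sum_\xi\sqrt{P_{\mathcal A}(\xi)P_{\mathcal B}(\xi)},\qquad E_j=3\Delta-\log M_j ,$$
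where $\xi$ runs over the orderings of members of $\mathcal X_j$. Thus $M_0=1$ and $E_j\ge3\Delta$.

If $\xi$ is an ordering of $y$, then
$$P_{\mathcal A}(\xi)=e^{D_{\mathcal A}(\varnothing)-D_{\mathcal A}(y)}\Big/\prod_{i<j}r_i ,$$
and similarly for $\mathcal B$. By (H1), there are at most $e^{\delta k}\prod_{i<j}r_i$ sequences $\xi$. So the sequences with $D_{\mathcal A}(y)+D_{\mathcal B}(y)>2E_j$ contribute at most
$$e^{\delta k+\Delta-E_j}\le e^{-\Delta}M_j$$
to $M_j$.

Consider any other sequence. We use the triangle inequality for the Hellinger distance, and the bound $\|\sqrt p-\sqrt{p'}\|_2^2\le{\rm KL}(p\,\|\,p')$ with $p'$ uniform on $F(y)$. Together with Lemma 4.1(i), these give
$$1-\sum_v\sqrt{p^y_{\mathcal A}(v)\,p^y_{\mathcal B}(v)}\le\kappa_{\mathcal A}(y)+\kappa_{\mathcal B}(y)\le\frac{16E_j}{k-j}+10\delta L\le\frac{17E_j}{k-j}.$$
Since also $e^{-\Delta}\le E_j/(k-j)$, we obtain
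$$M_{j+1}\ge M_j\Big(1-\frac{18E_j}{k-j}\Big).$$

As long as $E_j\le(k-j)/36$, this implies $E_{j+1}\le E_j\,(1+36/(k-j))$. By induction, for all $j\le k'$,
$$E_j\le3\Delta\Big(\frac k{k-k'}\Big)^{36}\le3\Delta(2L)^{36}\le\frac k{72L}\le\frac{k-j}{36}.$$
In particular, $M_{k'}\ge e^{-u}$.

Now put $\sigma=\mathbb P(S\in\mathcal A\mid Y_{k'})$. Then $\mathbb E\sqrt{\sigma(1-\sigma)}=M_{k'}\sqrt{\mu(\mathcal A)\mu(\mathcal B)}$. By the Cauchy–Schwarz inequality,
$$\mathcal D_{k'}(1_{\mathcal A})=\mathbb E[\sigma(1-\sigma)]\ge M_{k'}^2\,\mu(\mathcal A)\mu(\mathcal B).$$
This proves (A.4).

*Return to the dynamics.* Cheeger's inequality [19] states that a reversible chain with conductance at least $\Phi$ has spectral gap at least $\Phi^2/2$. For $f$ with $\mu$-mean zero, (A.4) therefore gives
$$\mathbb E[f(S)^2]\le8e^{4u}\,\mathcal D_{k'}(f)\le8e^{4u}\,\mathbb E\big[(f(S)-f(Y_{k'}))^2\big].$$

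Join each $S\in\mathcal X_k$ to $Y_{k'}$ by uniformly random deletions. Recall that $k-k'\le u$. By (H1), a configuration $z$ of size $s\in(k',k]$ has $|F(z)|\le6uL^{200}$. Its load is at most
$$\lambda^k\binom{|F(z)|}{k-s}\Big/\binom k{k-s}\le\lambda^k\big(|F(z)|/k'\big)^{k-s}\le\lambda^s(\lambda L^{200})^u .$$
Lemma 2.2 completes the proof, because $8ne^{4u}\le L^u$. $\square$

### A.5 Configurations that are not deep

*Proof of Lemma 5.1.* Let $T$ be an independent set. Start with $U=V(H)$ and $P=\varnothing$. While $|U|\ge b$, let $v$ be a vertex of maximum degree in $H[U]$, with ties broken by a fixed order.

- If $v\notin T$, remove $v$ from $U$.
- If $v\in T$, move $v$ to $P$ and remove its neighbours from $U$.

By averaging over $b$-element subsets, $H[U]$ has at least $\beta\binom{|U|}2$ edges. So a step of the second kind leaves at most $(1-\beta)(|U|-1)<e^{-\beta}|U|$ vertices. There are therefore at most $t$ such steps.

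At the end, $T\subseteq P\cup U$ and $|P\cup U|\le b+t$. The set $P$ determines the whole run, and it can be chosen in at most $(eR/t)^t$ ways. $\square$

*Proof of Proposition 5.2.* Put $A=\lceil am\rceil$. A deep configuration is specified by a sparse set of size $A$, a $k$-element independent subset of it, and an independent superset of that subset. The bound on their number follows from (H3) and (3.1).

Join each non-deep configuration $x$ to an endpoint $x^*\in\mathcal X_k$ as follows. If $|x|\ge k$, delete uniformly random sites. If $|x|<k$, add uniformly random free sites. We bound the loads of the two types of path separately.

*Additions.* Let $|y|=s\le k$. By (H1), each addition is chosen among at least $r_k/2$ sites. So the load of $y$ is at most
$$\sum_{t\ge0}\binom st\lambda^{s-t}\,t!\,(2/r_k)^t\le\lambda^s\sum_{t\ge0}(2k/r_k)^t\le2\lambda^s .$$

*Deletions.* Let $y$ have size $s\ge k$ and be visited by a deletion path. Then $y$ is not deep, because it is a subset of a non-deep configuration. Hence $s<A$, and no sparse set of size $A$ contains $y$.

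If $Z\subseteq F(y)$, then all edges spanned by $y\cup Z$ lie within $Z$. It follows that every $A-s$ sites of $F(y)$ span more than $m\sqrt L$ edges. We apply Lemma 5.1 to the graph induced on $F(y)$, with
$$b=A-s+\lceil u\rceil,\qquad\beta=\frac{\sqrt L}{5m},\qquad t=\lceil\beta^{-1}\log(3L^{200})\rceil .$$
The hypotheses hold because $|F(y)|\le R$ and $u\le b\le3m$.

Here $t=O(m(\log L)/\sqrt L)$ and $eR/t\le L^{200}$. So we obtain $e^{o(m)}$ containers, each of size at most $A'-s$, where
$$A'=A+\lceil u\rceil+t=(a+o(1))m .$$

A path starting from $y\cup T$ visits $y$ with probability $1/\binom{s+|T|}s$. By (2.1) and Lemma 2.3, the load of $y$ is at most
$$\lambda^s\sum_{\substack{T\subseteq F(y)\\T\text{ independent}}}\frac{\lambda^{|T|}}{\binom{s+|T|}s}\le\lambda^se^{o(m)}\Lambda(A',s)\le\lambda^se^{o(m)}\Lambda(A',k).$$

Combining the two types of path and using Lemma 2.3(i), every $y$ has load at most $K\lambda^{|y|}$, where
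$$K=e^{(\Gamma_\lambda(a)+o(1)\ell)m}.$$
Since $f$ vanishes on the deep configurations, Lemma 2.2 and the bound on the loads of the endpoints give
$$\|f\|^2\le2nK\,\mathcal E(f)+2K\lambda^k\sum_{S\in\mathcal X_k}f(S)^2 .$$
Now apply Proposition 4.2. $\square$

### A.6 One well

*Proof of Proposition 5.3.* Let $y\subseteq I$ with $|y|\ge q$. Since $I$ is isolated, the configurations $x$ with $x\cap I=y$ have total weight $\sum_x\lambda^{|x|}$ between $\lambda^{|y|}$ and $B\lambda^{|y|}$.

The process leaves $W$ only by deleting a site of $I$ when $|x\cap I|=q$. Thus
$$\mathcal E(1_W)\le qB\lambda^q\binom Aq,\qquad\|1_W\|^2\ge\sum_{i\ge q}\lambda^i\binom Ai .$$
This gives the bound on $\kappa_W$.

Let $f$ vanish outside $W$. Join each $x\in W$ to $x\cap I$ by deleting the sites of $x\setminus I$ in a fixed order. By isolation, each $z$ has load at most $B\lambda^{|z|}$. Lemma 2.2 gives
$$\|f\|^2\le2nB\,\mathcal E(f)+2B\,\Psi(f),\qquad\Psi(f)=\sum_{y\subseteq I}\lambda^{|y|}f(y)^2 . \tag{A.5}$$

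To bound $\theta_1$, join each $y\subseteq I$ with $|y|\ge q$ to a set of size $q-1$ by uniformly random deletions. The function $f$ vanishes at the endpoint. A subset of $I$ of size $s\ge q$ has load $\lambda^s\Lambda(A,s)\le\lambda^s\Lambda$. Hence $\Psi(f)\le n\Lambda\,\mathcal E(f)$, and (A.5) gives $\theta_1\ge1/(4nB\Lambda)$.

To bound $\theta_2$, impose the single condition $\sum_{y\subseteq I}\lambda^{|y|}f(y)=0$. The dynamics restricted to subsets of $I$ is a product of two-state chains, with spectral gap $1+\lambda$. Hence $\Psi(f)\le\mathcal E(f)$. By (A.5) and the min-max principle, $\theta_2\ge1/(4nB)$. $\square$
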